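\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Entropy Bound and Area Law for Monopoles from Non-Perturbative Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 't Hooft-Polyakov monopole with many fermion zero modes has been estimated to reach the Bekenstein bound, with an area-law entropy, at the point where perturbative unitarity breaks down. We derive such a bound from unitarity at arbitrary 't Hooft coupling. In ${\cal N}=2$ theories an exact sum rule for the monopole mass gives $S\le \pi\ln 2\, MR$ up to an additive constant, where $R$ is the Compton wavelength of the fermions, together with an explicit area law. Both coefficients are optimal: they are approached in ultraviolet-complete four-dimensional gauge theories as the number of flavors $N$ grows. In these theories the entropy exceeds the inverse gauge coupling by a factor of order $N/\ln N$, contrary to a proposed universal bound. Without supersymmetry, we prove the entropy bound at leading order in $1/N$ for a lattice gauge-Higgs model with doublet fermions and a Higgs field of fixed length.
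\end{abstract}

\maketitle

\section{Introduction}

An object of mass $M$ and radius $R$ is expected to obey the Bekenstein bound \cite{Bek},
\begin{equation}\label{Bek}
S\le 2\pi MR\,.
\end{equation}
For a black hole this is an equality, and the right-hand side is an area. Dvali observed that very similar relations occur without gravity \cite{D1}. A 't Hooft-Polyakov monopole \cite{Mon} coupled to $N$ flavors has an entropy $S\sim N$. When the gauge coupling $e$ reaches the limit of perturbative unitarity, $e^2N\sim1$, one finds
\begin{equation}\label{old}
S\sim MR\sim (Rv)^2\sim \frac{1}{e^2}\,,
\end{equation}
where $v$ is the Higgs expectation value. The observation was extended to other objects in \cite{D2,Sat}. In \cite{D3} the area and the inverse coupling were proposed as non-perturbative upper bounds on entropy, on the basis of estimates of multi-particle amplitudes.

In four dimensions these are order-of-magnitude relations, obtained by carrying weak-coupling formulas to the edge of their validity. A calculable example is known in two dimensions, in the Gross-Neveu model \cite{DS}. The rigorous forms of (\ref{Bek}) in \cite{Casini,Longo} concern the relative or vacuum-subtracted entropy of a region, which is not the degeneracy of a particle. \\

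Does unitarity actually imply a bound on the degeneracy of a monopole, and if so, with what coefficient? We shall answer this for entropy stored in fermion zero modes. The only consequence of unitarity that we need is the positivity of kinetic terms, which remains meaningful at strong coupling. Let $n$ be the number of complex zero modes, $m$ the fermion mass and $R=1/m$. We show the following:

\begin{itemize}
\item In a non-supersymmetric lattice model at large $N$, $M\ge(\sqrt2-1)\,n\,m$ for all values of the bare couplings.

\item Take any ${\cal N}=2$ theory with an infrared-free $SU(2)$ sector, and any vacuum closer to the $SU(2)$ point than the nearest other singularity. Then, exactly and at finite $N$,
\begin{equation}\label{main}
M\ge \frac{n-n_0}{\pi}\,m\,,\quad S\le \pi\ln 2\,MR+n_0\ln2\,,
\end{equation}
where $n_0$ is $2$ or $4$. The entropy is also bounded by the area in units of $v$.

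\item The coefficients in (\ref{main}) and in the area law cannot be improved. Saturation of (\ref{main}) at large $n$ requires the 't Hooft coupling to diverge, and it takes place in explicit ultraviolet-complete theories.

\item The last relation in (\ref{old}) is not an upper bound. In the same theories $Se^2$ is arbitrarily large.
\end{itemize}

\section{Monopole}

We consider an $SU(2)$ gauge theory Higgsed to $U(1)$ by a triplet $\Phi$. Classically, the $W$ boson has mass $m_W=ev$ and the BPS monopole has mass $4\pi m_W/e^2$. Dirac fermions get their masses from Yukawa couplings to $\Phi$. We label their components by an integer charge $q$, normalized so that a doublet has $q=\pm1$ and a triplet has $q=0,\pm2$.

By the index theorem \cite{JR}, a monopole of magnetic charge $k$ binds $|k|n$ complex zero modes, where
\begin{equation}\label{n}
n=\sum_{q>0}q\,.
\end{equation}
The sum runs over the components of all flavors. Thus $n=N$ for $N$ doublets, and $n=2N$ for $N$ triplets, which is the fermion content used in \cite{D1}.

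For $k=1$ we define $S$ as the logarithm of the number of degenerate states generated by these modes. For $|k|>1$ we define it by the dimension of an irreducible flavor multiplet. The flavor group acts on the Fock space of the zero modes, so in both cases
\begin{equation}\label{S}
S\le |k|\,n\ln2\,.
\end{equation}

At weak coupling the zero modes fall off as $e^{-mr}$, where $m$ is the mass of the lightest charged fermion. As in \cite{D1}, we measure the size by a Compton wavelength and set
\begin{equation}
R\equiv 1/m\,.
\end{equation}
Our upper bounds on $S$ remain true for any larger choice of $R$.

For $m\sim m_W$ the classical formulas give $S/MR\sim e^2n$, which grows without limit. An entropy bound must therefore come from a quantum contribution to the mass that is proportional to $n$ and cannot be cancelled. We now establish such a contribution in two settings.

\section{Dirac Sea}

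We begin without supersymmetry. We take doublet fermions and freeze the length of $\Phi$, which corresponds to infinite Higgs self-coupling. The theory needs a cutoff, and we use a periodic cubic lattice of even side $L\ge4$ with $N$ copies of staggered fermions \cite{KS}. Each copy has the one-particle Hamiltonian
\begin{equation}
H=D+B\,,\qquad B=m\,\beta\,\hat\Phi\,.
\end{equation}
Here $\beta=(-1)^{x_1+x_2+x_3}$, and $\hat\Phi=\Phi^a\sigma^a/|\Phi|$ satisfies $\hat\Phi^2=1$. In lattice units, the hopping term $D$ assigns to each link a unitary matrix, the product of the gauge link and the staggered sign.

Call a plaquette \emph{canonical} if the product of these matrices around it is $-1$. Call a straight closed line canonical if the product along it is $(-1)^{L/2-1}$. The vacuum $H_0$ has constant $\hat\Phi$ and trivial gauge links, with boundary conditions chosen so that all these loops are canonical. It obeys $H_0^2=D_0^2+m^2$.

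The bare kinetic terms of the bosons must have non-negative coefficients, since otherwise there are ghosts. We require nothing else, so the bare 't Hooft coupling may even be infinite. At leading order in $1/N$ the bosonic fields are classical, and their energy is non-negative and vanishes in the vacuum. Any configuration therefore has an energy
\begin{equation}\label{sea}
M\ge \frac N2\left(\Tr|H_0|-\Tr|H|\right)
\end{equation}
above the vacuum.

Suppose that $H$ has $\nu$ eigenvalues in $[-\epsilon,\epsilon]$, with $\epsilon<m$, so that there are $n=N\nu$ such modes in total. We shall prove that
\begin{equation}\label{lat}
M\ge n\left(\sqrt{m^2+(m-\epsilon)^2}-m\right).
\end{equation}
We compare both $H^2$ and $H_0^2$ with $K=D^2+m^2$, using the identity
\begin{equation}\label{int}
\Tr\sqrt X-\Tr\sqrt Y=\int_0^\infty\frac{d\omega}{\pi}\,
\ln\frac{\det(X+\omega^2)}{\det(Y+\omega^2)}
\end{equation}
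for non-negative matrices of equal size. \\

First we show that each low level costs energy. The operator $K$ is the average of $H^2$ and $\beta H^2\beta$; averages of this kind were used for the Peierls problem in \cite{KL}. Define
\begin{equation}
W=(K+\omega^2)^{-1/2}(H^2-K)(K+\omega^2)^{-1/2}\,.
\end{equation}
Since $H^2-K=DB+BD$, we have $\beta W\beta=-W$. The eigenvalues of $W$ thus come in pairs $\pm w$, and $|w|<1$ because $1+W>0$. Hence
\begin{equation}\label{pairs}
\frac{\det(H^2+\omega^2)}{\det(K+\omega^2)}=\prod_{w<0}(1-w^2)\,.
\end{equation}
Let $\psi$ be a unit vector in the span of the $\nu$ low levels. Then $\|D\psi\|\ge\|B\psi\|-\|H\psi\|\ge m-\epsilon$, so that
\begin{equation}
\langle\psi,K\psi\rangle\ge\mu^2\equiv m^2+(m-\epsilon)^2\,,
\end{equation}
whereas $\langle\psi,H^2\psi\rangle\le\epsilon^2$. Apply the min-max principle to the vectors $(K+\omega^2)^{1/2}\psi$. It shows that at least $\nu$ eigenvalues obey $1+w\le(\omega^2+\epsilon^2)/(\omega^2+\mu^2)$. Using $2\mu^2-\epsilon^2=(2m-\epsilon)^2$, each of them satisfies
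\begin{equation}
1-w^2\le\frac{(\omega^2+\epsilon^2)\left(\omega^2+(2m-\epsilon)^2\right)}{(\omega^2+\mu^2)^2}\,.
\end{equation}
The other factors in (\ref{pairs}) are at most one. Then (\ref{int}) gives
\begin{equation}\label{step1}
\Tr\sqrt K-\Tr|H|\ge 2\nu(\mu-m)\,.
\end{equation}

Next we show that the gauge field cannot compensate this cost, that is,
\begin{equation}\label{step2}
\Tr\sqrt K\le\Tr|H_0|\,.
\end{equation}
This is a diamagnetic inequality of the type proved by Brydges, Fr\"ohlich and Seiler \cite{BFS} and by Lieb \cite{Lieb}; see \cite{GP} for quantitative versions with $Z_2$ fields. We repeat the reflection argument in the non-Abelian form that we need.

By (\ref{int}), it suffices to show that $D_0$ maximizes $\Delta(D)=\det(\omega+iD)$ for every $\omega>0$. Here $\Delta>0$ and $\Delta^2=\det(D^2+\omega^2)$, because $\beta D\beta=-D$. Cut the torus by two parallel planes into mirror-image halves, and gauge the hopping matrices across the cuts to the identity. Let $D_1$ and $D_2$ be the hopping terms within the halves, which we identify by reflection. Let $P$ project on the sites adjacent to the cuts. The Schur complement formula gives
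\begin{equation}
\Delta(D_1,D_2)=\det(1+G_1G_2)\prod_{j=1,2}\det(\omega+iD_j)\,,
\end{equation}
with $G_j=P(\omega+iD_j)^{-1}P$. Expanding in minors and using the Schwarz inequality,
\begin{equation}
|\det(1+G_1G_2)|^2\le\det(1+G_1G_1^\dagger)\det(1+G_2^\dagger G_2)\,.
\end{equation}
Hermitian conjugation of $G_j$ amounts to $D_j\to-D_j$. Therefore
\begin{equation}\label{RP}
\Delta(D_1,D_2)^2\le\Delta(D_1,-D_1)\,\Delta(-D_2,D_2)\,.
\end{equation}

In the two reflected configurations, every plaquette and straight line that crosses the cuts is canonical. Every other one has the same product as its counterpart in the retained half. Now choose, among the maximizers of $\Delta$, one with the largest number of canonical loops. If some loop is not canonical, cut through it. By (\ref{RP}) both reflected configurations are maximizers, and at least one of them has more canonical loops, which is a contradiction. So all loops are canonical, and the maximizer is gauge equivalent to $D_0$. This proves (\ref{step2}). \\

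Equations (\ref{sea}), (\ref{step1}) and (\ref{step2}) give (\ref{lat}). For exact zero modes it reads
\begin{equation}\label{lat2}
M\ge(\sqrt2-1)\,nm\,,\quad S\le(1+\sqrt2)\ln2\,MR\,.
\end{equation}
The weaker inequality $M\ge nm/\pi$ still holds if lattice effects lift the modes by as much as $\epsilon=m/10$. On the torus a monopole is accompanied by an antimonopole, and both $M$ and $n$ are additive for a widely separated pair. The proof used neither the shape of the solution nor the gauge group, apart from $\hat\Phi^2=1$.

\section{Exact Mass of the Monopole}

To go beyond large $N$ and to remove the cutoff, we turn to ${\cal N}=2$ supersymmetry. The fermions now belong to massless hypermultiplets of $SU(2)$, in arbitrary representations. Let $q_0\in\{1,2\}$ be the smallest positive charge, and set $n_0=4/q_0$. The coefficient of the beta function is
\begin{equation}\label{b}
b=2\sum_{q>0}q^2-8\;\ge\;2q_0(n-n_0)\,.
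\end{equation}
Equality holds if all flavors are doublets or all are triplets. We assume $n>n_0$, so that this sector is infrared free.

We allow an arbitrary ${\cal N}=2$ completion. That is, we take any theory that reduces to this sector, up to Abelian factors, at some point of its Coulomb branch. Such points are common \cite{APS}. Let $a$ be the special coordinate of the $SU(2)$, and hold all other special coordinates fixed. Then $m_W=2|a|$ and $m=q_0|a|$.

We use three standard facts from \cite{SW}. First, a BPS dyon of this sector has mass
\begin{equation}\label{BPS}
M=|n_ea+ka_D|\,.
\end{equation}
Second, wherever no charged particle is massless, $\tau=da_D/da$ is holomorphic and
\begin{equation}\label{pos}
\Im\tau=\frac{8\pi}{e^2}>0\,.
\end{equation}
This is the unitarity condition, and it defines the exact low-energy coupling $e$. At higher rank, $\tau$ is a diagonal entry of the coupling matrix, whose imaginary part is positive definite. Third, near the origin the theory is weakly coupled, $a_D\to0$, and
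\begin{equation}\label{tau}
\tau=\frac{b}{2\pi i}\ln a+\tau_{\rm reg}(a)\,,
\end{equation}
with $\tau_{\rm reg}$ holomorphic at $a=0$. It contains all instanton and threshold corrections.

Let $\Lambda$ be the smallest non-zero $|a|$ at which, for some phase of $a$, another singularity of the Coulomb branch is met. It is the exact counterpart of the perturbative cutoff. We work in the whole disc $0<|a|<\Lambda$, where $\tau_{\rm reg}$ is holomorphic but may be large. \\

Seiberg and Witten used the harmonicity and positivity of $\Im\tau$ to constrain the singularities. We use the same properties to constrain the mass. Fix $a$ and define
\begin{equation}\label{u}
u(z)=\Im\tau(za)+\frac{b}{2\pi}\ln|z|\,.
\end{equation}
By (\ref{tau}), $u$ is harmonic on the closed unit disc, including $z=0$. On the unit circle it equals $8\pi/e^2$. The Poisson formula therefore gives $u>0$ everywhere in the disc, and for $0\le s<1$,
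\begin{equation}\label{poisson}
u(s)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{1-s^2}{|1-se^{i\theta}|^2}\,\Im\tau(ae^{i\theta})\,.
\end{equation}
Since $a_D$ vanishes at the origin, $a_D/a=\int_0^1\tau(sa)\,ds$. Hence
\begin{equation}\label{aD}
\Im\frac{a_D}{a}=\frac{b}{2\pi}+\int_0^1u(s)\,ds\,.
\end{equation}
Define $M_0=|a|\Im(a_D/a)$. From (\ref{BPS}), every dyon satisfies $M\ge|k|M_0$, with equality when $n_e+ka_D/a$ is imaginary. Combining (\ref{poisson}) and (\ref{aD}), we obtain the sum rule
\begin{equation}\label{sum}
M_0=m_W\left(\frac{b}{4\pi}+\left\langle\frac{4\pi}{e^2}\right\rangle\right).
\end{equation}
The brackets denote an average over the vacua $ae^{i\theta}$, which all have the same $m_W$. The weight is
\begin{equation}
\frac{d\theta}{2\pi}\int_0^1\frac{1-s^2}{|1-se^{i\theta}|^2}\,ds\,,
\end{equation}
which is positive and has unit integral.

The second term in (\ref{sum}) is the classical mass formula evaluated with the exact coupling. The first is fixed by the charged matter. At one loop this structure is familiar. The point of (\ref{sum}) is that it is exact: everything else in the theory enters only through a term that unitarity forces to be positive.

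\section{Entropy Bound and Area Law}

It is natural to define the exact 't Hooft coupling $\lambda>0$ by
\begin{equation}\label{lambda}
\frac1\lambda\equiv\frac{16\pi^2}{b}\left\langle\frac1{e^2}\right\rangle
=\frac{2\pi}{b}\int_0^1u(s)\,ds\,.
\end{equation}
Then (\ref{sum}) and (\ref{b}) give
\begin{equation}\label{MR}
M_0R=\frac{b}{2\pi q_0}\left(1+\frac1\lambda\right)\ge\frac{n-n_0}{\pi}\left(1+\frac1\lambda\right).
\end{equation}
For $k=1$, dropping $1/\lambda$ and using (\ref{S}) proves (\ref{main}). Keeping it, we find for every magnetic charge $k\neq0$ and every electric charge,
\begin{equation}\label{bound}
S\le\frac{n}{n-n_0}\;\frac{\lambda}{1+\lambda}\;\pi\ln2\;MR\,.
\end{equation}
This applies to each multiplet of the $SU(2)$ sector for as long as it is in the spectrum. We do not count additional bound states that involve particles of the completion.

For $\lambda\ll1$, (\ref{bound}) reproduces the linear growth with $e^2N$ found in \cite{D1}. For $\lambda\gtrsim1$ the growth stops. At large $n$ the value $\pi\ln2$ can be approached only if $\lambda\to\infty$, that is, only if the averaged kinetic term per flavor tends to the limit allowed by (\ref{pos}). \\

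For the area law we need an exact definition of $v$. Classically it is the canonically normalized distance from the symmetric point. We therefore define $v$ as the distance from $0$ to $a$ in the exact metric $\Im\tau\,|da|^2/2\pi$. This reduces to $m_W/e$ when the coupling is constant.

Any path from $0$ to $a$ crosses every circle of radius $s|a|$ with $0<s<1$. On that circle $\Im\tau\ge(b/2\pi)\ln(1/s)$, because $u>0$. Hence
\begin{equation}\label{vmin}
v\ge\frac{\sqrt b\,|a|}{2\pi}\int_0^1\!\sqrt{\ln(1/s)}\,ds=\frac{|a|}{4}\sqrt{\frac b\pi}\,.
\end{equation}
For an upper bound we take the straight path. We use $\sqrt{y+u}\le\sqrt y+\sqrt u$ and $\int_0^1\sqrt u\,ds\le(\int_0^1 u\,ds)^{1/2}$, together with (\ref{lambda}). In terms of the area ${\cal A}=4\pi R^2$, the two bounds read
\begin{equation}\label{two}
\frac{b}{4q_0^2}\le{\cal A}v^2\le\frac{b}{4q_0^2}\left(1+\frac{2}{\sqrt{\pi\lambda}}\right)^2.
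\end{equation}
With (\ref{b}), the unit monopole obeys
\begin{equation}\label{area}
S\le 2q_0\ln2\;{\cal A}v^2+n_0\ln2\,.
\end{equation}
For triplet flavors this allows at most one qubit per area $1/(4v^2)$, plus two. By (\ref{MR}) and (\ref{two}), $M_0R$ and ${\cal A}v^2$ reach their minimal values together as $\lambda\to\infty$.

\section{Saturation}

We must still show that a consistent theory can reach $\lambda\to\infty$ inside the disc $|a|<\Lambda$, with the monopole still present. We use two families of conformal theories with massless flavors:
\begin{itemize}
\item $SU(2r)$ with $N=4r$ fundamentals. The light sector has $N$ doublets.
\item $SO(2r+1)$ with $N=2r-1$ vectors. The light sector has $N$ triplets, and is the ${\cal N}=2$ version of the fermionic model of \cite{D1}.
\end{itemize}
In both, $n-n_0=2p$ and $b=4pq_0$, where $p=2r-2$. We take $p$ large. All constants implied below are independent of $p$.

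For eigenvalues $\pm\phi_1,\dots,\pm\phi_r$ of $\Phi$, the exact solutions of both theories \cite{AS} can be brought to the form
\begin{equation}\label{curve}
t+\frac1t=F(x)\equiv\frac1\kappa\prod_{i=1}^r\left(1-\frac{\phi_i^2}{x^2}\right).
\end{equation}
The Seiberg-Witten differential is proportional to $x\,dt/t$. For small $\kappa$ and a suitable theta angle, $\kappa^2\simeq16\,e^{-8\pi^2/g^2}$, where $g$ is the microscopic coupling. The complex quark masses $m_i$ are the periods around the cuts near $\phi_i$, and $m_1=q_0a$.

Let $\pm\zeta_2,\dots,\pm\zeta_r$ be the $p$ roots of $x^p=-1$. We choose
\begin{equation}\label{choice}
\kappa=p^{-4}\,,\qquad m_j=\zeta_j\quad(j\ge2)\,,
\end{equation}
which also fixes the unit of mass. \\

We first show that the disc $0<|m_1|\le1-2/p$ contains no singularity. Put $\delta=p^{-3}$ and consider the polydisc
\begin{equation}\label{poly}
|\phi_1|<1-1/p\,,\qquad|\phi_j-\zeta_j|<\delta\,.
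\end{equation}
For $\phi_1\neq0$, let $C_1$ be the circle $|x-\phi_1|=\delta|\phi_1|$, and let $C_j$ be the circle $|x-\zeta_j|=2\delta$. Write
\begin{equation}
F=\frac{1-\phi_1^2/x^2}{\kappa\,x^p}\,Q(x)\,,\quad Q=\prod_{j\ge2}(x^2-\phi_j^2)\,.
\end{equation}
For $|x|\le1-1/(2p)$, each of the $p$ linear factors of $Q$ differs from its value at $\phi_j=\zeta_j$ by a relative amount $O(p\delta)$. In this region, which contains $C_1$,
\begin{equation}\label{Q}
Q=(1+x^p)\left(1+O(1/p)\right),\quad|1+x^p|>1/3\,.
\end{equation}
On $C_1$ we also have $|1-\phi_1^2/x^2|\ge\delta$. On $C_j$, the same estimate applied to all factors but $x-\phi_j$ gives $|Q|\gtrsim p\delta$, while $|1-\phi_1^2/x^2|\gtrsim1/p$ and $|x|^p\simeq1$. Thus on all these circles
\begin{equation}\label{Flarge}
|F|\gtrsim\delta/\kappa=p\,.
\end{equation}
By Rouch\'e's theorem, each of the $2r$ disjoint circles $\pm C_i$ encloses exactly one solution of $F=2$ and one of $F=-2$. These are all the $4r$ branch points. They are distinct and non-zero, so the vacuum is regular.

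Let $t$ be the large root of (\ref{curve}). On the circles, $\ln(t/F)=O(p^{-2})$ is single valued, and
\begin{equation}
m_i=\oint_{C_i}\frac{x\,d\ln t}{2\pi i}=\phi_i-\oint_{C_i}\frac{dx}{2\pi i}\ln\frac tF\equiv\phi_i+\eta_i\,.
\end{equation}
It follows that $\eta_j=O(\delta/p^2)$ and $\eta_1=O(\delta|\phi_1|/p^2)$. Being bounded, these functions extend holomorphically to $\phi_1=0$. At a distance $\delta/2$ or more from the boundary of (\ref{poly}), Cauchy's estimate gives $\sum_j|\partial\eta_i/\partial\phi_j|=O(1/p)$.

The map $\phi_i\mapsto m_i-\eta_i(\phi)$ is therefore a contraction of the polydisc of radius $\delta/2$ around $(m_1,\zeta_2,\dots,\zeta_r)$. Its fixed point is holomorphic in $m_1$ for $|m_1|\le1-2/p$, and $\phi_1=0$ only at $m_1=0$. So (\ref{sum}) applies throughout this disc. \\

Now take $m_1=m$ real and positive. The fixed point is unique and the set $\{\pm\zeta_j\}$ is invariant under complex conjugation, so $\phi_1$ and the polynomial $Q$ are real. By (\ref{Q}), $F$ is negative for $0<x<\phi_1$, and $|F|\gtrsim p$ for $0<x<(1-\delta)\phi_1$. There is thus a real branch point $x_1$ between $(1-\delta)\phi_1$ and $\phi_1$, with $F<-2$ for $0<x<x_1$.

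To follow the monopole we use the standard description of BPS states as membranes ending on the curve \cite{HY,Geo}. A state represented by a holomorphic disc can leave the spectrum only when that disc degenerates. For real moduli the monopole is the flat disc with $x$ and $t$ real \cite{HY}. Here it is the region between the two sheets over $-x_1\le x\le x_1$. Its zero modes are located where it passes the flavor singularity $x=0$.

As $m$ grows from weak coupling to $1-2/p$, no branch point enters this segment, the curve never meets the interior of the disc, and the singularity at $x=0$ keeps its order. The multiplet therefore persists. In $SO(2r+1)$ it has $2^n$ states. In $SU(2r)$ the fermion number of the light doublets is gauged, and the disc, being symmetric under $x\to-x$, gives the $\binom{n}{n/2}$ neutral states. In both cases
\begin{equation}\label{Sex}
S=2p\ln2+O(\ln p)\,.
\end{equation}

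The period of the disc is imaginary and $a$ is real, so $M=M_0$. Explicitly,
\begin{equation}
M=\frac2\pi\int_0^{x_1}\ln|t|\,dx\,,
\end{equation}
where the normalization is fixed by matching the logarithm in (\ref{tau}) as $m\to0$.

We may replace this integral by $\int_0^{\phi_1}\ln|F|\,dx$ with an error $O(p^{-2})$. Indeed, $\ln|t/F|=O(p^{-2})$ for $x<(1-\delta)\phi_1$. On the remaining interval, whose length is at most $\delta$, we have $1/2\le|t/F|\le1$ up to $x_1$, and $1-x/\phi_1\le|F|\le2$ beyond it. We then use (\ref{Q}), $\phi_1=m(1+O(p^{-5}))$, and
\begin{equation}
\int_0^m\!\ln\!\Big(\frac{m^2}{x^2}-1\Big)dx=m\ln4\,,\quad\int_0^m\!\ln(1+x^p)\,dx<\frac1p\,.
\end{equation}
The result is
\begin{equation}\label{Mex}
M=\frac{2m}{\pi}\left[p\left(1+\ln\frac1m\right)+\ln\frac4\kappa\right]+O(1/p)\,.
\end{equation}

Comparing with (\ref{MR}), at fixed $m$ and $p\to\infty$ we have $1/\lambda=\ln(1/m)$, and (\ref{bound}) becomes an equality. The bound is thus attained for every value of $\lambda$. For $1-4/p\le m\le1-3/p$ we find instead $\lambda\simeq p/(4\ln p)$. Then (\ref{two}), (\ref{Sex}) and (\ref{Mex}) give
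\begin{equation}\label{satur}
\frac{S}{MR}\to\pi\ln2\,,\qquad\frac{S}{{\cal A}v^2}\to2q_0\ln2\,.
\end{equation}
Neither coefficient in (\ref{main}) and (\ref{area}) can be lowered.

\section{Is Entropy Bounded by the Inverse Coupling?}

In \cite{D1} the maximal entropy was identified with the inverse gauge coupling. In \cite{D2,D3} the inequality $S\lesssim1/\alpha$ was proposed as a general consequence of unitarity. We can test it with $\alpha=e^2/4\pi$.

Along the real axis $dM/da=\Im\tau$, so that $1/\alpha=(q_0/2)\,dM/dm$. Apply the mean value theorem to (\ref{Mex}) on the interval $1-4/p\le m\le1-3/p$. At some point of this interval,
\begin{equation}
\frac1\alpha=\frac{4q_0}{\pi}\ln p+O(1)\,.
\end{equation}
Together with (\ref{Sex}), this gives
\begin{equation}\label{viol}
S\,\alpha\simeq\frac{\pi\ln2}{2q_0}\,\frac{p}{\ln p}\to\infty\,.
\end{equation}
Using the microscopic coupling does not help. It does not run, and (\ref{choice}) gives $4\pi/g^2\simeq(4/\pi)\ln p$.

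These theories are unitary and ultraviolet complete, and their gauge couplings tend to zero. Hence the inverse gauge coupling does not bound the entropy. The sum rule (\ref{sum}) shows why the Bekenstein form survives. The mass is controlled by $\langle1/\alpha\rangle+b/4\pi$, and at large 't Hooft coupling the second term dominates. If $1/\alpha$ is defined instead as a number of constituents of order $MR$, the proposal reduces to the Bekenstein form and is consistent with our results.

\section{Discussions}

We have derived the Bekenstein and area relations in (\ref{old}) as inequalities that follow from the absence of ghosts. In both of our settings each zero mode forces a contribution of order $m$ to the mass, and no choice of couplings removes it. With ${\cal N}=2$ supersymmetry the optimal contribution is $m/\pi$. The crossover occurs at 't Hooft coupling of order one, as anticipated in \cite{D1}, while exact saturation needs infinite 't Hooft coupling.

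The same number appears in two dimensions. The Gross-Neveu bound state studied in \cite{DS} has $S=2N\ln2$ and, from the spectrum of \cite{DHN}, $M=2Nm/\pi$. This is precisely $S=\pi\ln2\,MR$. Our non-supersymmetric result (\ref{lat2}) also respects this value. We do not know whether it bounds zero-mode entropy in every theory.

The results have the following limits. The lattice bound holds at leading order in $1/N$ and for a Higgs field of fixed length, and we do not claim that it is optimal. The ${\cal N}=2$ results rest on the Seiberg-Witten solution, and the saturation also uses the membrane criterion for the existence of a BPS state. The numerical coefficients refer to $R=1/m$, which is exactly calculable, whereas the spatial profile of the monopole at strong coupling is not. In particular, the saturating vacua contain flavor-neutral $W$ bosons much lighter than $m$. The mass bounds and (\ref{viol}) do not depend on how the size is defined. Finally, we have not treated the Goldstone zero modes or the baryons of \cite{D1}, for which an analogous derivation remains open.

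\end{document}
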